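\documentclass[fleqn,12pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}

\title{Quark number susceptibilities and screening masses:\\
a sum rule and two-sided bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact relations between the isospin susceptibility $\chi_3$ of hot QCD and
mesonic screening are derived from locality and reflection positivity. They
consist of a sum rule for $\chi_3$ over the screening spectrum and of explicit
upper and lower bounds, valid at all temperatures. When the pion screening mass
$M_\pi$ is large compared with $T$, the bounds place $-T\ln(\chi_3/T^2)$ between
$M_\pi/2$ and $M_\pi$, up to logarithms of amplitudes. Free quarks attain one end
of this range and a pion gas the other. For staggered quarks on a finite lattice,
the isospin and strangeness susceptibilities are shown to be bounded by the pion
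correlator, with equality for free quarks of any mass.
\end{abstract}

\section{INTRODUCTION}

Event-by-event fluctuations of conserved charges in heavy ion collisions are
sensitive to whether those charges are carried by hadrons or by quarks
\cite{fluct}. In equilibrium their size is set by the quark number
susceptibilities. For isospin, $I_3=(N_u-N_d)/2$, at zero chemical potential,
\begin{equation}
\chi_3=\frac{\langle I_3^2\rangle}{VT}~,
\label{def}
\end{equation}
where $V$ is the volume and $T=1/\beta$ the temperature. Gavai \cite{gavai}
reported that on lattices with four time slices $\chi_3$ is still 12--15\% below
its free field value $\chi_{FFT}$ at $3T_c$, and that the suppression grows with
the quark mass, reaching about 40\% for strange quarks near $T_c$. He also
presented numerical evidence that $\chi_3$ is tied to the pion screening mass.
Gavai, Gupta and Majumdar \cite{ggm} supported this link by writing $\chi_3$
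through a screening correlator and classifying the symmetries of the latter.

Much has since been learnt about each of the two quantities. The
susceptibilities have been extrapolated to the continuum \cite{cont} and computed
to order $g^6\ln g$ and in resummed and effective theories \cite{pert}. Screening
masses are known in the continuum too, now also in the non-static Matsubara
sectors \cite{scr,ce}. There are exact sum rules for vacuum-subtracted
real-frequency spectral functions \cite{sumr}. However, we know of no
non-perturbative result in the literature which bounds $\chi_3$ in terms of a
screening mass.

We improve on the evidence of Refs.~\cite{gavai,ggm} by deriving such relations.
The main ones are the sum rule (\ref{sumrule}) and the bounds (\ref{upper}) and
(\ref{lower}). For large $M_\pi/T$ the bounds give, in the sense made precise in
eq.~(\ref{limit}),
\begin{equation}
\tfrac12M_\pi\le\tfrac12M_V\lesssim-T\ln(\chi_3/T^2)\lesssim M_\pi~,
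\label{summary}
\end{equation}
where $M_V$ is the lowest screening mass of the isospin density. None of the
coefficients can be improved.

Several earlier ideas are used. The lattice inequality is in the spirit of
Weingarten's \cite{wein}. Viewed along a spatial axis, $\chi_3$ is the response
of a ground state to a twisted boundary condition. Following Kohn, Watanabe showed
this response to be exponentially small for gapped lattice Hamiltonians
\cite{twist}. Our upper bound is a relativistic counterpart with an explicit
prefactor and the optimal rate, which is that of Fredenhagen's cluster theorem
\cite{fred}. Our lower bound is a quantum analogue of Ginibre's bound on classical
number fluctuations \cite{gin}. Its second step combines locality with thermal
analyticity, as J\"akel did in studying spatial clustering \cite{jak}.

\section{FORMALISM}

We begin with an $N_s^3\times N_t$ lattice, with $N_s$ and $N_t\ge4$ even, and use
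lattice units. Let $M$ be the staggered Dirac matrix for a valence mass $m>0$,
with its forward and backward temporal hopping terms multiplied by $e^{\pm\mu}$.
With a factor 1/4 for each quark loop, as in Ref.~\cite{ggm},
\begin{equation}
\chi_3=\frac{T}{8V}{\cal O}_1(m_u),\qquad
\chi_s=\frac{T}{4V}\Big[{\cal O}_1(m_s)+\frac14{\cal O}_2(m_s)\Big]~,
\label{latdef}
\end{equation}
where ${\cal O}_1=\langle\partial_\mu^2\ln\det M\rangle$ and
${\cal O}_2=\langle(\partial_\mu\ln\det M)^2\rangle$ at $\mu=0$. The average may
be taken with any positive, translation invariant weight, so that quenched and
dynamical simulations are both covered.

Let $S=M^{-1}$ at $\mu=0$, let $S_{ab}$ be its block between time slices $a$ and
$b$, and write $\|X\|^2=\Tr X^\dagger X$. The site parity $\epsilon(x)=\pm1$
satisfies $\epsilon M\epsilon=M^\dagger$, so that $\|S_{ab}\|=\|S_{ba}\|$. The
zero-momentum Goldstone pion correlator and its susceptibility are
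\begin{equation}
P(\tau)=N_s^{-3}\langle\|S_{a,a+\tau}\|^2\rangle=P(N_t-\tau),\qquad
\chi_\pi=\sum_{\tau=0}^{N_t-1}P(\tau)~.
\end{equation}

In the continuum we consider QCD with dynamical quarks, $m_u=m_d>0$, and any
further flavours of positive mass. We assume the following standard properties
of a unitary relativistic field theory.
\begin{itemize}
\item[(i)] Reflection positivity \cite{os} holds along each spatial axis, say
$z$. Let $\Theta$ be the antilinear CRT reflection in a plane of constant $z$.
Observables $Y$ on one side of the plane, including products of smeared local
operators at different imaginary times, define vectors of squared norm
$\langle\Theta Y\cdot Y\rangle$. Translations act on these as $e^{-zK}$. The
spectrum of $K\ge0$ is the screening spectrum.
\item[(ii)] Observables commute at spacelike separation. This applies both to the
thermal theory in real time and to the continuation $z\to it$, which describes
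the ground state of the same field theory with one direction of space compactified
to length $\beta$.
\item[(iii)] Correlators of smeared fields exist. Their connected parts, and the
spatial integrals of these, have a thermodynamic limit. The pion screening mass
$M_\pi$ is positive, and current correlators have the canonical short-distance
behaviour implied by asymptotic freedom.
\end{itemize}

We also use Weingarten's inequality \cite{wein} in the following form. A local
operator with $N_u+N_d=0$, no other net flavour and no isosinglet part creates
only states with $K\ge M_\pi$. The usual argument is unaffected by temperature.
In a fixed gauge field, the contractions with no $u$ or $d$ line between source
and sink sum to zero by isospin symmetry. Every other contraction has at least
two such lines. In a regularization with a positive measure and propagators
bounded by $1/m$, the Schwarz inequality bounds these two lines by the pion
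correlator, while the remaining lines are bounded by constants.

Let $q$ be the density of $I_3$. Since $q$ changes sign under $\Theta$, property
(i) gives, for $z\ne0$,
\begin{equation}
C(\tau,z)\equiv\int d^2x_\perp\langle q(\tau,x_\perp,z)\,q(0)\rangle
=-\sum_{n\in\mathbb Z}e^{2\pi inT\tau}\int d\sigma_n(E)\,e^{-E|z|}~,
\label{spec}
\end{equation}
with positive measures $\sigma_n$. These contain the screening masses and
amplitudes of the $n$th Matsubara sector. We denote by $M_V$ the lower edge of
the support of $\sigma=\sum_n\sigma_n$. By the preceding paragraph,
$M_V\ge M_\pi$. The equal-time correlator and its fourth moment are
\begin{equation}
g(z)=-C(0,z),\qquad
L=\int_0^\infty dz\,z^4g(z)=24\int\frac{d\sigma(E)}{E^5}~.
\label{moment}
\end{equation}
The length $L$ is finite, because $g$ decays exponentially and $z^4g(z)$ tends to
its free value $3/(4\pi^3)$ as $z\to0$. It needs no renormalization.

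Finally, let $A=\int d^4x\,w(x)\,\bar u\,i\gamma_5d$ be a smeared pion field. Here
$w$ is a real test function supported in the causal diamond of a cube of side
$\ell$. One has $[I_3,A]=A$, and the exchange $u\leftrightarrow d$ maps $A$ to
$A^\dagger$. We normalize $w$ by
\begin{equation}
\langle(A^\dagger A)^2\rangle=\langle(AA^\dagger)^2\rangle=1~,
\label{norm}
\end{equation}
which implies $\langle A^\dagger A\rangle=\langle AA^\dagger\rangle\le1$. With
$A_{\bf x}$ the spatial translate of $A$, the equal-time pion screening
correlator across a gap $s>0$ between the cubes is
\begin{equation}
D(s)=\langle A_{\bf x}^\dagger A\rangle,\qquad{\bf x}=(0,0,\ell+s)~.
\label{Ds}
\end{equation}

\section{RESULTS}

Our first result holds on the lattice and needs none of (i)--(iii). At any
coupling and valence mass, and for $1\le\tau\le N_t-1$,
\begin{equation}
2\chi_3,\ \chi_s\ \le\ \frac{N_t}{8}
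\Big[P(\tau)+\sqrt{P(\tau-1)P(\tau+1)}\Big]~,
\label{lat}
\end{equation}
where $P$ is evaluated at $m_u$ and $m_s$ respectively.

To prove it, give the links between slices $t$ and $t+1$ their own chemical
potential $\mu_t$. Rescaling the quark fields slice by slice is a similarity
transformation of $M$, and shows that $\det M$ depends only on $\sum_t\mu_t$.
Since $\partial^2M/\partial\mu_0\partial\mu_\tau=0$ for $\tau\ne0$,
\begin{equation}
\partial_\mu^2\ln\det M=-N_t^2\,\Tr(J_0SJ_\tau S),\qquad
J_t=\frac{\partial M}{\partial\mu_t}=\frac12(W_t+W_t^\dagger)~,
\end{equation}
where $W_t$ is the unitary parallel transport from slice $t+1$ to slice $t$. The
Schwarz inequality for each of the four terms in the trace gives, on every gauge
configuration,
\begin{equation}
|\Tr(J_0SJ_\tau S)|\le\frac12\Big(\|S_{0,\tau}\|\,\|S_{1,\tau+1}\|
+\|S_{1,\tau}\|\,\|S_{0,\tau+1}\|\Big)~.
\end{equation}
Applying it once more to the average over gauge fields proves (\ref{lat}) for
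$\chi_3$. Next, $M'=\sum_tJ_t$ is hermitean and anticommutes with $\epsilon$.
Hence $\Tr M'S$ is imaginary and ${\cal O}_2\le0$, which proves (\ref{lat}) for
$\chi_s$.

At $\tau=N_t/2$ the inequality is saturated by free quarks of any mass. Put
$\sinh^2E_k=m^2+\sum_{i=1}^3\sin^2k_i$. The free matrix $M^\dagger M$ has
eigenvalues $\sinh^2E_k+\sin^2k_0$, and the sums over the antiperiodic frequencies
$k_0$ give
\begin{align}
\ln\det M&=3\sum_{\bf k}\ln(\cosh N_tE_k+\cosh N_t\mu)+{\rm const},\\
P(\tau)&=\frac{3}{N_s^3}\sum_{\bf k}
\frac{\cosh[(N_t-2\tau)E_k]-(-1)^\tau}{2\cosh^2E_k\,\cosh^2(N_tE_k/2)}~.
\end{align}
Both sides of (\ref{lat}) then equal
$\frac38N_tN_s^{-3}\sum_{\bf k}\cosh^{-2}(N_tE_k/2)$. Therefore, for the
observables studied in Ref.~\cite{gavai},
\begin{equation}
\frac{\chi}{\chi_{FFT}}\le
\frac{P(N_t/2)+P(N_t/2-1)}{[P(N_t/2)+P(N_t/2-1)]_{FFT}},\qquad
\chi_3\le\frac{N_t}{8(N_t-1)}\,\chi_\pi~.
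\end{equation}
Here $\chi$ is $\chi_3$ or $\chi_s$, and the free values are taken on the same
lattice at the same valence mass. The second inequality follows by summing
(\ref{lat}) over $\tau$ and using $2\sqrt{ab}\le a+b$.

We now turn to the continuum, where $\chi_3$ obeys an exact sum rule. Let $f$ be
any even entire function of exponential type at most $\beta/2$, with $f(0)=1$ and
$f(E)=O(E^{-4})$ on the real axis. Then
\begin{equation}
T\chi_3=-2\sum_{n\in\mathbb Z}(-1)^n\int d\sigma_n(E)\,\frac{f(E)}{E}~.
\label{sumrule}
\end{equation}
The right hand side converges absolutely by eq.~(\ref{moment}). It involves
neither contact terms nor a vacuum subtraction.

For the proof, put $\nu=\sum_n(-1)^n\sigma_n$, so that $|\nu|\le\sigma$. Charge
conservation allows the two factors of $I_3$ in eq.~(\ref{def}) to be placed at
imaginary times $0$ and $\beta/2$. The two densities then never coincide, and
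\begin{equation}
\frac{T\chi_3}{2}=\int_0^\infty dz\,C(\beta/2,z)
=-\lim_{\delta\to0^+}\int d\nu(E)\,\frac{e^{-\delta E}}{E}~.
\label{abel}
\end{equation}
After the continuation $z\to it$, the densities sit at opposite points of a
spatial circle of length $\beta$. The expectation value of their commutator,
integrated over $x_\perp$, is proportional to $\int d\nu\,\sin Et$. By (ii) this
distribution vanishes for $|t|<\beta/2$. Its primitive
\begin{equation}
h(t)=-\int d\nu(E)\,\frac{\cos Et}{E}
\end{equation}
thus equals a constant $c$ on that interval.

To find $c$, note that $h$ is the fourth derivative of the bounded function
$v(t)=-\int d\nu\,E^{-5}\cos Et$. Let $p_\delta(t)=\delta/[\pi(t^2+\delta^2)]$, and
let $\eta$ be a smooth function supported in $|t|<\beta/2$ and equal to 1 near
$t=0$. Then
\begin{equation}
-\int d\nu\,\frac{e^{-\delta E}}{E}=\int dt\,h\,p_\delta
=c\int dt\,\eta\,p_\delta+\int dt\,v\,\frac{d^4}{dt^4}\big[(1-\eta)p_\delta\big]~.
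\end{equation}
The first term on the right tends to $c$ and the second is $O(\delta)$. Hence
$c=T\chi_3/2$ by eq.~(\ref{abel}).

Integrating $h$ against an even test function of unit integral supported in
$|t|<\beta/2$ now gives (\ref{sumrule}) for its Fourier transform. For general
$f$, take $f_\delta(E)=f((1-\delta)E)\,b(\delta E)$, where $b$ is the transform
of such a test function supported in $|t|<\beta/4$. By the Paley--Wiener theorem
$f_\delta$ is of the kind just treated. Dominated convergence as $\delta\to0$
completes the proof.

The sign and normalization can be checked on a free massless Dirac fermion of
unit charge in one space dimension. There
$d\sigma_n=T^2|n|\,\delta(E-2\pi|n|T)\,dE$. Poisson summation gives
$\sum_{n\ne0}(-1)^nf(2\pi nT)=-1$ for every admissible $f$, and the sum rule
returns the correct value $\chi=1/\pi$. The non-static sectors are essential
here. They matter in hot QCD as well, where the lowest screening mass of the
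density is found to be smaller for $n=1$ than for $n=0$ \cite{ce}.

The sum rule leads to our upper bound. With $M_*=\max(M_V,8T)$,
\begin{equation}
T\chi_3\le\frac{M_*^4\,L}{12\cosh(\beta M_*/2-4)}~.
\label{upper}
\end{equation}
To obtain it, set $a=\beta/2-4/M_*\ge0$ and choose
\begin{equation}
f(E)=\frac{\cos\big(a\sqrt{E^2-M_*^2}\,\big)}{\cosh aM_*}
\left(\frac{\sin(E/M_*)}{E/M_*}\right)^4~.
\end{equation}
The first factor is the entire analogue of a Chebyshev polynomial, familiar from
approximation theory. This $f$ is even and entire, has type $a+4/M_*=\beta/2$,
and satisfies $f(0)=1$. For $E\ge M_V$ either the square root is real or $a=0$, so
that $|f(E)|\le M_*^4/(E^4\cosh aM_*)$. Eqs.~(\ref{sumrule}) and (\ref{moment})
then give (\ref{upper}).

The prefactor is controlled by short distances. Let $z_0=4/M_V$ and
$\kappa=\sup_{0<z\le z_0}z^4g(z)$. Eq.~(\ref{spec}) gives
$g(z)\le g(z_0)e^{-M_V(z-z_0)}$ for $z\ge z_0$, whence
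$L\le\kappa z_0[1+\int_0^\infty dy\,(1+y)^4e^{-4y}]=231\kappa/(32M_V)$. Thus, for
$M_V\ge8T$,
\begin{equation}
\frac{\chi_3}{T^2}\le\frac{77}{128}\,
\frac{\kappa\,(\beta M_V)^3}{\cosh(\beta M_V/2-4)}~.
\label{upper2}
\end{equation}

Conversely, a slowly decaying pion correlator forces isospin to fluctuate. For
every smearing function and every $s>0$,
\begin{equation}
T\chi_3\ge\frac{|D(s)|^{2/\theta}}{32\,(\ell+2/M_\pi)^3},\qquad
\theta=\frac2\pi\arcsin\tanh(\pi Ts)~.
\label{lower}
\end{equation}
Let $R$ be the square root of the normalized Gibbs density matrix. The proof
passes through the midpoint correlator
\begin{equation}
G=\Tr RARA^\dagger=\|R^{1/2}AR^{1/2}\|^2~.
\end{equation}
We first bound $\chi_3$ from below in terms of $G$, and then $G$ in terms of $D$.

For the first step, define the hermitean operators
$X_{\bf x}=A_{\bf x}RA_{\bf x}^\dagger-A_{\bf x}^\dagger RA_{\bf x}$. Since $I_3$
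commutes with $R$,
\begin{equation}
\Tr(RI_3X_{\bf x})=\Tr\big(R\,[I_3,A_{\bf x}]\,RA_{\bf x}^\dagger\big)=G~.
\end{equation}
Integrate over ${\bf x}$, apply the Schwarz inequality with
$\|I_3R\|^2=VT\chi_3$, and let $V\to\infty$. This gives
\begin{equation}
G^2\le T\chi_3\,\Gamma,\qquad\Gamma=\int d^3x\,\Tr X_{\bf x}X_{\bf 0}~.
\label{cr}
\end{equation}
By eq.~(\ref{norm}),
$\|ARA^\dagger\|^2=\Tr(A^\dagger AR)^2\le\|A^\dagger AR\|^2=1$, and likewise
$\|A^\dagger RA\|\le1$. Hence $\|X_{\bf x}\|\le2$, and the integrand of $\Gamma$
is at most 4 in modulus.

Now let the largest component of ${\bf x}$ in modulus, $|{\bf x}|_\infty$, exceed
$\ell$, and take it to lie along $z$. Operators in the two cubes commute, so that
\begin{equation}
\Tr X_{\bf x}X_{\bf 0}=-\langle Y_{\bf x}Y_{\bf 0}\rangle,\qquad
Y_{\bf x}=A_{\bf x}(\beta/2)A_{\bf x}^\dagger(0)
-A_{\bf x}^\dagger(\beta/2)A_{\bf x}(0)~,
\label{Y}
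\end{equation}
where the arguments are imaginary times and the product is time ordered. The
observable $Y$ is flavour neutral and odd under $u\leftrightarrow d$. It therefore
has no isosinglet part, and creates only states with $K\ge M_\pi$.

Let $\Theta$ reflect in a face of the cube. Then $\Theta A$ is again a smeared
pion field obeying (\ref{norm}), localized in the adjacent cube. As in
eq.~(\ref{Y}), $\langle\Theta Y\cdot Y\rangle=-\Tr X'X\le4$, with $X'$ built from
$\Theta A$. Property (i) now bounds the modulus of (\ref{Y}) by
$4e^{-M_\pi(|{\bf x}|_\infty-\ell)}$, and
\begin{equation}
\Gamma\le32\left(\ell^3+\frac{3\ell^2}{M_\pi}+\frac{6\ell}{M_\pi^2}
+\frac{6}{M_\pi^3}\right)\le32\left(\ell+\frac{2}{M_\pi}\right)^3~.
\label{Gamma}
\end{equation}

For the second step, take ${\bf x}$ as in eq.~(\ref{Ds}) and let
$B(t)=e^{iHt}A_{\bf x}^\dagger e^{-iHt}$, with $H$ the Hamiltonian. The functions
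$\langle B(t)A\rangle$ and $\langle AB(t)\rangle$ are bounded and analytic in the
strips $-\beta/2<{\rm Im}\,t<0$ and $0<{\rm Im}\,t<\beta/2$ respectively, and
continuous up to the edges. By (ii) they agree for real $|t|<s$. They thus form a
single bounded analytic function $\Phi$ on the strip $|{\rm Im}\,t|<\beta/2$, cut
along the real half-lines $|t|\ge s$, with $\Phi(0)=D(s)$.

On the cuts, the Schwarz inequality gives $|\Phi|\le1$. On the outer edges
$\Phi=\Tr RB({\rm Re}\,t)RA$, and it gives $|\Phi|\le G$. Since $\ln|\Phi|$ is
subharmonic, the two-constants theorem \cite{rans} yields
$|\Phi(0)|\le G^{\theta}$, where $\theta$ is the harmonic measure of the outer
edges seen from $t=0$.

To compute $\theta$, put $k=\tanh\pi Ts$. The map $\xi=k\coth\pi Tt$ sends the cut
strip conformally onto the exterior of $[-1,1]$, the origin to infinity, and the
outer edges to $(-k,k)$. The harmonic measure seen from infinity is
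$d\xi/(\pi\sqrt{1-\xi^2})$, so that $\theta=(2/\pi)\arcsin k$. Inserting
$G\ge|D(s)|^{1/\theta}$ and (\ref{Gamma}) in (\ref{cr}) proves (\ref{lower}).

The same proof bounds $\chi_s$ from below by the kaon screening correlator. One
takes $A$ to be a smeared kaon field and uses charge conjugation in place of
$u\leftrightarrow d$. The mass in the denominator of (\ref{lower}) is then the
lowest $C$-odd screening mass.

We can now make eq.~(\ref{summary}) precise. Put $F=-T\ln(\chi_3/T^2)$, and define
the pion amplitude $\zeta$ by $|D(s)|=\zeta(s)e^{-M_\pi s}$. For $s=\lambda/T$ with
$0<\lambda<\sqrt6/\pi$, one has
$\theta=\frac2\pi\int_0^{\pi\lambda}dy/\cosh y\ge2\lambda(1-\pi^2\lambda^2/6)$.
Eqs.~(\ref{upper2}) and (\ref{lower}) then give, for $M_V\ge8T$,
\begin{align}
F&\ge\frac{M_V}{2}-4T-T\ln\Big[\frac{77}{64}\,\kappa\,(\beta M_V)^3\Big],\\
F&\le\frac{M_\pi-(T/\lambda)\ln\zeta(\lambda/T)}{1-\pi^2\lambda^2/6}
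+T\ln\big[32\,(\ell T+2T/M_\pi)^3\big]~.
\end{align}
Consider any limit $M_\pi/T\to\infty$ in which $\kappa$, $\ell T$ and, for each
fixed $\lambda$, $1/\zeta(\lambda/T)$ grow more slowly than every exponential of
$M_\pi/T$. Letting $\lambda\to0$ at the end, we find
\begin{equation}
\liminf\frac{F}{M_V}\ge\frac12,\qquad\limsup\frac{F}{M_\pi}\le1~.
\label{limit}
\end{equation}
Since $M_V\ge M_\pi$, the pion screening mass fixes the exponent of $\chi_3$ to
within a factor of two.

Two solvable cases show that these exponents are the best possible. For free
quarks of mass $m\gg T$,
\begin{equation}
T\chi_3\simeq6\Big(\frac{mT}{2\pi}\Big)^{3/2}e^{-m/T},\qquad
M_\pi=M_V=2\sqrt{m^2+\pi^2T^2}~,
\end{equation}
and $F/M_\pi\to1/2$. For a free pion gas, which describes QCD with light quarks as
$T\to0$ \cite{gl},
\begin{equation}
T\chi_3\simeq2\Big(\frac{m_\pi T}{2\pi}\Big)^{3/2}e^{-m_\pi/T},\qquad
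M_\pi=m_\pi,\qquad M_V=2m_\pi~,
\end{equation}
and both inequalities in (\ref{limit}) become equalities. In each case $\kappa$
stays bounded and $\zeta$ varies as a power of $T$ at fixed mass and smearing.
The factor of two is therefore physical: it separates isospin carried by quarks
from isospin carried by pions.

The scope of these results should be kept in mind. They provide no new numerical
value of $\chi/\chi_{FFT}$. For light quarks in the plasma, where the screening
masses are near $2\pi T$, the bounds hold but do not compete with a direct
simulation, and the sharp statement there is the sum rule (\ref{sumrule}). The
continuum relations rest on (i)--(iii) and so require a unitary theory. For
quenched or partially quenched quarks we have established only the lattice
inequality (\ref{lat}) and its consequences.

\end{document}
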